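\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Thin-shell concentration in Orlicz balls via a one-variable inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We give a short and elementary proof of the thin-shell concentration theorem of Alonso-Guti\'errez and Prochno for the uniform distribution on an Orlicz ball, under the same hypotheses and with the same conclusion. An inequality for functions of one variable, applied on the chords parallel to the coordinate axes, shows that the uniform density is at most $C\sqrt n$ times a product Gibbs density. Chernoff's bound then gives the theorem, in a form valid in every dimension. No central, local or moderate deviation limit theorem is used, and neither is the Brunn--Minkowski inequality. The same comparison yields the limit of the isotropic constant and the concentration estimate for $\ell_p^n$ balls with $1\le p<2$.
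\end{abstract}

\section{Introduction and main results}

The Euclidean norm of a random point in a high-dimensional isotropic convex body is nearly constant. This thin-shell phenomenon is what makes most marginals of the body approximately Gaussian \cite{ABP,K}. Its general theory has advanced quickly: Klartag and Lehec \cite{KL} proved the thin-shell conjecture, the sharp variance bound appears in \cite{CK}, and a proof of the Kannan--Lov\'asz--Simonovits conjecture is presented in \cite{BKL}. For a specific family of bodies one can ask for Gaussian tails with an explicit constant in the exponent, which these universal bounds do not supply.

Orlicz balls are such a family. Concentration estimates for them follow from the negative association theorem of Pilipczuk and Wojtaszczyk \cite{PW}. Kabluchko and Prochno \cite{KP} related their uniform distribution to a product of Gibbs measures, and Alonso-Guti\'errez and Prochno \cite{AP} used this relation to obtain an explicit Gaussian bound throughout the moderate deviation range. Fr\"uhwirth and Prochno \cite{FP} later treated small fixed deviations by Edgeworth expansions, under a smoothness assumption.

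The proof in \cite{AP} combines a change of measure with two limit theorems. One is the moderate deviation principle for independent summands \cite{P75}. The other carries the real difficulty: it is the precise asymptotic formula for the volume of the ball. This is a statement of local limit type, derived in \cite{KP} from Petrov's work on sharp large deviations \cite{P65} and by Barthe and Wolff \cite{BW} through Fourier analysis. Only a lower bound of the right order is actually needed. Such a bound can be extracted from the Berry--Esseen theorem, or from a result of Kolesnikov and Milman \cite[Proposition 2.3 and Remark 1.3]{KM} on level sets of log-concave densities, which rests on Brunn--Minkowski theory. In this paper we obtain it by checking the sign of one derivative.

\subsection{The main results}

Throughout, $M:\R\to[0,\infty)$ is an Orlicz function, that is, an even convex function vanishing exactly at $0$, and $R\in(0,\infty)$. The random vector $X_n$ is uniformly distributed on
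\[
B_M^n(nR):=\Big\{x\in\R^n:\ \sum_{i=1}^nM(x_i)\le nR\Big\}.
\]
For $\alpha<0$ put $\varphi_M(\alpha):=\log\int_\R e^{\alpha M(x)}\,dx$, and let $\alpha_*<0$ be the unique solution of $\varphi_M'(\alpha_*)=R$ (see \cite{KP} or \cite[Section 1]{BW}). Let $Z$ be a random variable with the Gibbs density
\[
p_M(x):=e^{\alpha_*M(x)-\varphi_M(\alpha_*)},\qquad\text{and let}\qquad L_Z:=\big(\E[Z^2]\big)^{1/2}.
\]

The first statement is \cite[Theorem A]{AP}. It concerns the isotropic constant, whose definition is recalled in Section \ref{sec:prelim}.

\begin{thmalpha}\label{thm:A}
For every Orlicz function $M$ and every $R\in(0,\infty)$,
\[
\lim_{n\to\infty}L_{B_M^n(nR)}=\frac{e^{\alpha_*R}}{\int_\R e^{\alpha_*M(x)}\,dx}\,L_Z .
\]
\end{thmalpha}

The second is the thin-shell theorem, our main object. Inequality \eqref{eq:asymptotic} is \cite[Theorem B]{AP}, where the right-hand side carries a further factor $1+o(1)$.

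\begin{thmalpha}\label{thm:B}
Suppose that $M\in\Omega(x^2)$ as $x\to\infty$. There are $C,t_0\in(0,\infty)$, depending only on $M$ and $R$, such that for all $n\in\N$ and $t\in(0,t_0]$,
\begin{equation}\label{eq:finite}
\Pro\left[\bigg|\frac{\|X_n\|_2^2}{nL_Z^2}-1\bigg|\ge t\right]\le C\sqrt n\,\exp\left(-\frac{t^2nL_Z^4}{2\Var[Z^2]}+Ct^3n\right).
\end{equation}
Consequently, if $n^{-1/2}\ll t_n\ll1$, then, as $n\to\infty$,
\begin{equation}\label{eq:asymptotic}
\Pro\left[\bigg|\frac{\|X_n\|_2^2}{nL_Z^2}-1\bigg|\ge t_n\right]\le|\alpha_*|\sqrt{2\pi n\,\varphi_M''(\alpha_*)}\,\exp\left(-\frac{t_n^2nL_Z^4\,(1+o(1))}{2\Var[Z^2]}\right).
\end{equation}
\end{thmalpha}

Slower growth of $M$ is handled by a truncation. For $M(x)=|x|^p$ and $R=1$, the next result is the upper bound in \cite[Theorem D]{AP}.

\begin{thmalpha}\label{thm:C}
Let $1\le p<2$ and suppose that $M\in\Omega(x^p)$ as $x\to\infty$. Then \eqref{eq:asymptotic} holds whenever $n^{-1/2}\ll t_n\ll n^{-(2-p)/(4-p)}$.
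\end{thmalpha}

We do not reprove the lower bounds of \cite{AP}; Remark \ref{rmk:lower} explains why.

All three theorems follow from the comparison in Lemma \ref{lem:comparison}. The change of measure in that lemma is taken from \cite{KP,AP}, and the order $\sqrt n$ of the comparison constant is known from the works cited above. Our contribution is Lemma \ref{lem:chord} and its use on chords, which bounds the volume from below by the mean absolute deviation of a sum of independent random variables. The idea that integration by parts ties a density at the mean to the mean absolute deviation is familiar from Stein's method; compare the zero bias transformation of Goldstein and Reinert \cite{GR} and the density formula of Nourdin and Viens \cite{NV}. The fourth moment argument, Chernoff's bound \cite{C} and the truncation are classical, and we write them out.

\section{Preliminaries}\label{sec:prelim}

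We write $a_n\ll b_n$ if $a_n/b_n\to0$. The condition $M\in\Omega(x^p)$ means that $M(x)\ge cx^p$ for some $c>0$ and all large $x$.

\subsection{The isotropic constant}

An Orlicz ball is invariant under permutations and sign changes of the coordinates. Its dilate of volume one is therefore isotropic, and its isotropic constant is given by
\begin{equation}\label{eq:isotropic}
L_{B_M^n(nR)}^2=\vol_n\big(B_M^n(nR)\big)^{-2/n}\;\frac{\E[\|X_n\|_2^2]}{n}.
\end{equation}

\subsection{Orlicz functions and Gibbs densities}

By convexity, $M$ is locally Lipschitz, increases strictly on $[0,\infty)$, and satisfies $M(x)\ge M(1)x$ for $x\ge1$. Hence $Z$ and $M(Z)$ have moments of all orders, and neither $Z^2$ nor $M(Z)$ is almost surely constant. We denote the right derivative of $M$ by $M'$. The definition of $\alpha_*$ says that $\E[M(Z)]=R$, and $\varphi_M''(\alpha_*)=\Var[M(Z)]>0$. We abbreviate
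\[
\beta:=|\alpha_*|,\qquad K_n:=B_M^n(nR),\qquad Y:=Z^2-L_Z^2,\qquad v:=\E[Y^2]=\Var[Z^2].
\]
Finally, $Z_1,Z_2,\dots$ are independent copies of $Z$, and $Y_i:=Z_i^2-L_Z^2$.

\section{Thin-shell concentration for Orlicz balls}

We begin with the one-variable inequality.

\begin{lemma}\label{lem:chord}
For every $a\ge0$,
\[
\beta\int_0^a\big(R-M(x)\big)e^{-\beta M(x)}\,dx\le a\,e^{-\beta M(a)}.
\]
\end{lemma}

\begin{proof}
Let $g(a)$ be the right-hand side minus the left-hand side. Then $g(0)=0$, and $g(a)\to0$ as $a\to\infty$ because $\E[M(Z)]=R$. The function $g$ is locally Lipschitz, and almost everywhere
\[
g'(a)=e^{-\beta M(a)}\Big(1-\beta R-\beta\big(aM'(a)-M(a)\big)\Big).
\]
Now $aM'(a)-M(a)$ is nondecreasing, since for $0\le a<b$ convexity gives
\[
M(b)-M(a)\le(b-a)M'(b)\le bM'(b)-aM'(a).
\]
So $g'$ can change sign only from positive to negative. As $g$ vanishes at $0$ and at $\infty$, it follows that $g\ge0$.
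\end{proof}

Applied on chords of $K_n$, this inequality compares $X_n$ with a vector of independent coordinates.

\begin{lemma}\label{lem:comparison}
Put $D_n:=e^{n(\varphi_M(\alpha_*)+\beta R)}/\vol_n(K_n)$. For every $n\in\N$ and every Borel function $f:\R^n\to[0,\infty)$,
\[
\E[f(X_n)]\le D_n\,\E[f(Z_1,\dots,Z_n)],\qquad\text{and}\qquad D_n\le C_0\sqrt n,
\]
where $C_0\in(0,\infty)$ depends only on $M$ and $R$.
\end{lemma}

\begin{proof}
Write $H(x):=\sum_{i=1}^nM(x_i)$. The density $e^{-\beta H-n\varphi_M(\alpha_*)}$ of $(Z_1,\dots,Z_n)$ is at least $1/(D_n\vol_n(K_n))$ on $K_n=\{H\le nR\}$. This is the first assertion.

Fix $x_2,\dots,x_n$ with $s:=\sum_{i\ge2}M(x_i)\le nR$. The corresponding chord of $K_n$ is $\{|x_1|\le a\}$, where $M(a)+s=nR$. Multiplying Lemma \ref{lem:chord} by $2e^{-\beta s}$ gives
\[
\beta\int_{-a}^a\big(R-M(x_1)\big)e^{-\beta H(x)}\,dx_1\le2a\,e^{-\beta nR}.
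\]
Integrate over $x_2,\dots,x_n$, do the same in each of the other coordinate directions, and add:
\[
\beta\int_{K_n}\big(nR-H(x)\big)e^{-\beta H(x)}\,dx\le n\,e^{-\beta nR}\,\vol_n(K_n).
\]
Let $S:=\sum_{i=1}^n(R-M(Z_i))$, which is centered. After division by $e^{n\varphi_M(\alpha_*)}$, the last inequality reads
\begin{equation}\label{eq:key}
\frac\beta2\,\E|S|=\beta\,\E[\max\{S,0\}]\le\frac n{D_n}.
\end{equation}
With $\mu_k:=\E[(R-M(Z))^k]$, we have $\E[S^2]=n\mu_2$ and $\E[S^4]=n\mu_4+3n(n-1)\mu_2^2\le3n^2\mu_4$. H\"older's inequality $(\E[S^2])^3\le(\E|S|)^2\,\E[S^4]$ thus yields $\E|S|\ge\sqrt{n\mu_2^3/(3\mu_4)}$. Inserting this into \eqref{eq:key} proves the second assertion.
\end{proof}

It remains to apply Chernoff's bound. We use the following consequence of Taylor's formula:
\begin{equation}\label{eq:taylor}
e^y\le1+y+\tfrac12y^2+|y|^3e^{|y|},\qquad y\in\R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
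Since $M\in\Omega(x^2)$, there is $\delta>0$ with $m:=\E[|Y|^3e^{\delta|Y|}]<\infty$. Let $0<t\le t_0:=\delta v/L_Z^2$ and $u:=tL_Z^2/v\le\delta$. By \eqref{eq:taylor}, $\E[e^{\pm uY}]\le\exp(vu^2/2+mu^3)$. Lemma \ref{lem:comparison} and Markov's inequality give
\begin{align*}
\Pro\left[\bigg|\frac{\|X_n\|_2^2}{nL_Z^2}-1\bigg|\ge t\right]
&\le C_0\sqrt n\;\Pro\bigg[\Big|\sum_{i=1}^nY_i\Big|\ge nvu\bigg]\\
&\le C_0\sqrt n\;e^{-nvu^2}\Big(\E[e^{uY}]^n+\E[e^{-uY}]^n\Big)
\le2C_0\sqrt n\;e^{-nvu^2/2+nmu^3},
\end{align*}
which is \eqref{eq:finite}.

Now let $n^{-1/2}\ll t_n\ll1$, and put $a_n:=t_n^2nL_Z^4/(2v)$ and $A:=|\alpha_*|\sqrt{2\pi\varphi_M''(\alpha_*)}$. For $t=t_n$, the right-hand side of \eqref{eq:finite} equals
\[
A\sqrt n\;e^{-a_n(1+\varepsilon_n)},\qquad\text{where}\qquad\varepsilon_n:=-\frac{Ct_n^3n+\log(C/A)}{a_n}.
\]
Since $t_n\to0$ and $a_n\to\infty$, we have $\varepsilon_n\to0$. This is \eqref{eq:asymptotic}.
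\end{proof}

\begin{rmk}
The last step shows why the precise volume asymptotics are not needed: the assertion \eqref{eq:asymptotic} is unchanged if $A$ is replaced by any other positive constant. Inequality \eqref{eq:key} is nevertheless sharp. For $M(x)=|x|$ we have $\beta R=1$ and $g\equiv0$, so equality holds in every dimension.
\end{rmk}

\begin{rmk}\label{rmk:lower}
Theorem C of \cite{AP} asserts that, for $M\in\Omega(x^2)$ and $n^{-1/2}\ll r_n/n\ll t_n\ll1$, the probability in \eqref{eq:asymptotic} is at least $e^{-r_n(|\alpha_*|+o(1))}$. This cannot hold as stated. For $M(x)=x^2$ and $R=1$, the body $K_n$ is the Euclidean ball of radius $\sqrt n$ and $L_Z=1$. The probability then equals $(1-t_n)^{n/2}\le e^{-nt_n/2}$, whereas $r_n\ll nt_n$; one may take $t_n=n^{-1/8}$ and $r_n=nt_n^2$. The lower bound in \cite[Theorem D]{AP} is derived by the same argument, and we make no claim about it. The upper bounds in \cite{AP} do not depend on these statements.
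\end{rmk}

\section{The limit of the isotropic constant}

No growth assumption on $M$ is made in this section.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:comparison} with $f\equiv1$ gives $1\le D_n\le C_0\sqrt n$. Hence
\[
\vol_n(K_n)^{1/n}=D_n^{-1/n}\,e^{\varphi_M(\alpha_*)-\alpha_*R}\longrightarrow e^{\varphi_M(\alpha_*)-\alpha_*R}.
\]
The same lemma with $f(x)=(\|x\|_2^2/n-L_Z^2)^2$ gives
\[
\bigg(\frac{\E[\|X_n\|_2^2]}n-L_Z^2\bigg)^2\le\E[f(X_n)]\le C_0\sqrt n\cdot\frac vn\longrightarrow0.
\]
Substituting both limits into \eqref{eq:isotropic} finishes the proof.
\end{proof}

\section{Thin-shell concentration for slower growth and for $\ell_p^n$ balls}

When $p<2$, the variable $Y$ need not have exponential moments, so we truncate it before applying Chernoff's bound. In \cite{AP} this case is treated with the moderate deviation principle of Eichelsbacher and L\"owe \cite{EL}.

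\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $\gamma:=p/2$. Since $|Y|^\gamma\le|Z|^p+L_Z^p$ and $M\in\Omega(x^p)$, there is $\delta>0$ with
\[
m:=\E\big[(1+|Y|^3)e^{\delta|Y|^\gamma}\big]<\infty.
\]
Let $u:=t_nL_Z^2/v$, $b:=nvu$ and $a_n:=nvu^2/2=t_n^2nL_Z^4/(2v)$. The ratio $a_n/b^\gamma$ is a constant multiple of $(n^{2-p}t_n^{4-p})^{1/2}$. The assumptions on $t_n$ therefore give
\[
u\to0,\qquad a_n\to\infty,\qquad a_n\ll b^\gamma.
\]
Define $\widetilde Y:=Y\mathbf 1_{\{|Y|\le b\}}$, and $\widetilde Y_i$ likewise. For large $n$,
\[
u|\widetilde Y|\le ub^{1-\gamma}|Y|^\gamma=2a_nb^{-\gamma}|Y|^\gamma\le\delta|Y|^\gamma.
\]
Also $\E[\widetilde Y^2]\le v$ and, since $Y$ is centered, $u|\E[\widetilde Y]|\le uv/b=1/n$. By \eqref{eq:taylor} we get $\E[e^{\pm u\widetilde Y}]\le\exp(1/n+vu^2/2+mu^3)$, and hence
\[
\Pro\bigg[\Big|\sum_{i=1}^n\widetilde Y_i\Big|\ge b\bigg]\le2e^{-ub+1+a_n+nmu^3}=e^{-a_n(1+o(1))}.
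\]
The probability that the truncation alters some summand is, for large $n$, at most
\[
n\,\Pro[|Y|>b]\le\frac{nm}{b^2}\,e^{-\delta b^\gamma}=\frac m{2va_n}\,e^{-\delta b^\gamma}\le e^{-a_n}.
\]
By Lemma \ref{lem:comparison}, the left-hand side of \eqref{eq:asymptotic} is thus at most $C_0\sqrt n\,e^{-a_n(1+o(1))}$. Since $a_n\to\infty$, we may replace $C_0$ by $|\alpha_*|\sqrt{2\pi\varphi_M''(\alpha_*)}$, as in the proof of Theorem \ref{thm:B}.
\end{proof}

\begin{rmk}
For $M(x)=|x|^p$ and $R=1$, we have $\varphi_M(\alpha)=\log\big(2\Gamma(1+1/p)\big)-\frac1p\log|\alpha|$. Thus $\alpha_*=-1/p$ and $\varphi_M''(\alpha_*)=p$, and the prefactor in \eqref{eq:asymptotic} is $\sqrt{2\pi n/p}$. The values of $L_Z^2$ and $\Var[Z^2]$ follow from $\E[Z^{2k}]=p^{2k/p}\,\Gamma\big(\frac{2k+1}p\big)/\Gamma\big(\frac1p\big)$. This recovers the upper bound of \cite[Theorem D]{AP} in its full range.
\end{rmk}

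\begin{thebibliography}{99}
\small

\bibitem{AP} D.~Alonso-Guti\'errez and J.~Prochno. Thin-shell concentration for random vectors in Orlicz balls via moderate deviations and Gibbs measures. arXiv:2011.07523, 2020. Statements and numbering refer to this preprint.

\bibitem{ABP} M.~Anttila, K.~Ball, and I.~Perissinaki. The central limit problem for convex bodies. \emph{Trans. Amer. Math. Soc.}, 355:4723--4735, 2003.

\bibitem{BW} F.~Barthe and P.~Wolff. Volume properties of high-dimensional Orlicz balls. In \emph{High Dimensional Probability IX}, Progr. Probab. 80, pages 75--95, 2023. arXiv:2106.01675.

\bibitem{BKL} P.~Bizeul, B.~Klartag, and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

\bibitem{CK} Y.~Chen and B.~Klartag. Digesting the proof of the sharp thin-shell inequality. arXiv:2607.23307, 2026.

\bibitem{C} H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.}, 23:493--507, 1952.

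\bibitem{EL} P.~Eichelsbacher and M.~L\"owe. Moderate deviations for i.i.d. random variables. \emph{ESAIM Probab. Stat.}, 7:209--218, 2003.

\bibitem{FP} L.~Fr\"uhwirth and J.~Prochno. Sharp concentration phenomena in high-dimensional Orlicz balls. arXiv:2407.15579, 2024.

\bibitem{GR} L.~Goldstein and G.~Reinert. Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.}, 7:935--952, 1997.

\bibitem{KP} Z.~Kabluchko and J.~Prochno. The maximum entropy principle and volumetric properties of Orlicz balls. \emph{J. Math. Anal. Appl.}, 495(1), 2021. arXiv:2007.05247.

\bibitem{K} B.~Klartag. A central limit theorem for convex sets. \emph{Invent. Math.}, 168:91--131, 2007.

\bibitem{KL} B.~Klartag and J.~Lehec. Thin-shell bounds via parallel coupling. arXiv:2507.15495, 2025.

\bibitem{KM} A.~V.~Kolesnikov and E.~Milman. The KLS isoperimetric conjecture for generalized Orlicz balls. \emph{Ann. Probab.}, 46:3578--3615, 2018. arXiv:1610.06336.

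\bibitem{NV} I.~Nourdin and F.~Viens. Density formula and concentration inequalities with Malliavin calculus. \emph{Electron. J. Probab.}, 14:2287--2309, 2009.

\bibitem{P65} V.~V.~Petrov. On the probabilities of large deviations for sums of independent random variables. \emph{Theory Probab. Appl.}, 10:287--298, 1965.

\bibitem{P75} V.~V.~Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{PW} M.~Pilipczuk and J.~O.~Wojtaszczyk. The negative association property for the absolute values of random variables equidistributed on a generalized Orlicz ball. \emph{Positivity}, 12:421--474, 2008.

\end{thebibliography}

\end{document}
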